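\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}

\title{Hyperbolic actions and bounded cohomology of big $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
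Let $\Map(\Gamma)$ be the mapping class group of a locally finite graph $\Gamma$. We show that every general type action of $\Map(\Gamma)$ on a Gromov hyperbolic space is pulled back from $\Out(F_n)$, from $\Aut(F_n)$, or from the homeomorphism group of the end space. The last case does not occur when the maximal ends are stable. So a tame graph of infinite rank has no hyperbolic analog of the grand arc graph, which answers a question of Udall for these graphs. We also study bounded cohomology in all degrees. The pure mapping class group of every graph of infinite rank is boundedly acyclic. If the maximal ends are stable, then $\Map(\Gamma)$ is boundedly acyclic in infinite rank, and in finite rank it has the bounded cohomology of an explicit quotient of finite type. The same results hold for doubled handlebodies.
\end{abstract}

\section{Introduction}

Algom-Kfir--Bestvina \cite{AB21} introduced the group $\Map(\Gamma)$ of proper homotopy classes of proper homotopy equivalences of a locally finite graph $\Gamma$. It is meant to be to $\Out(F_n)$ what big mapping class groups are to the classical ones. Udall \cite{Uda24} showed that it is the quotient of the mapping class group of a doubled handlebody $M_\Gamma$ by an abelian group of sphere twists, and hence acts on a complex of spheres.

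Much of what is known about big mapping class groups of surfaces comes from actions on hyperbolic graphs, such as the ray graph \cite{Bav16}, the omnipresent arc graph \cite{FGM21} and the grand arc graph \cite{BV23}. Horbez--Qing--Rafi \cite{HQR22} obtained an action with independent loxodromic elements, and infinite dimensional second bounded cohomology, whenever the surface has a nondisplaceable subsurface of finite type. In finite rank the analogy with graphs is good, since the sphere complex is hyperbolic \cite{HM13}. In infinite type the sphere complex is bounded, and the last question of \cite{Uda24} asks whether $\Map(\Gamma)$ has a counterpart of the omnipresent or grand arc graph.

Our first theorem determines where such actions can come from. Throughout, graphs are connected and locally finite, and no continuity is assumed of actions. An action by isometries on a geodesic hyperbolic space has \emph{general type} if there are two loxodromic elements with no common fixed point at infinity. It is \emph{pulled back} along an epimorphism if the kernel has bounded orbits. It is then coarsely an action of the quotient (Lemma \ref{lem:normal}). Let $E$ be the end space of $\Gamma$, and $E_\ell\subset E$ the set of ends accumulated by loops. We call $\Gamma$ \emph{stably covered} if $E$ is covered by stable neighborhoods (Definition \ref{def:stable}). This holds whenever the maximal ends are stable, so it holds for all graphs that are tame in the sense of \cite{Uda24}.

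\begin{theorem}\label{thm:actions}
Let $\Gamma$ be a graph of rank $n\le\infty$. Every general type action of $\Map(\Gamma)$ is pulled back along one of the following maps.
\begin{enumerate}
\item $\Map(\Gamma)\to\Homeo(E,E_\ell)$.
\item $\Map(\Gamma)\to\Out(F_n)$, where $2\le n<\infty$.
\item $\Map(\Gamma)\to\Aut(\pi_1(\Gamma,x))\cong\Aut(F_n)$, where $2\le n<\infty$ and $x$ is an end fixed by $\Map(\Gamma)$.
\end{enumerate}
If $\Gamma$ is stably covered, then (1) does not occur, and $\Map(\Gamma)$ has a general type action if and only if $2\le n<\infty$.
\end{theorem}

For stably covered graphs, then, there is no hyperbolic graph of the kind that surfaces suggest. In infinite rank there is no general type action, and in finite rank every such action belongs to $\Out(F_n)$ or $\Aut(F_n)$. The difference already shows for three ends, all accumulated by genus or loops: the surface has general type actions and the graph has none.

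Something stronger is true. Write $H_b^*$ for the real bounded cohomology of a discrete group. A group is \emph{boundedly acyclic} if $H_b^q$ vanishes for all $q\ge1$. The next theorem, which contains most of the work, has no hypothesis on the ends.

\begin{theorem}\label{thm:pure}
Let $\Gamma$ be any graph of infinite rank. Then the pure mapping class group $\PMap(\Gamma)$ is boundedly acyclic, and each of its actions on a hyperbolic space has at most two limit points. In particular,
\[
H_b^*(\Homeo(E,E_\ell))\longrightarrow H_b^*(\Map(\Gamma))
\]
is an isomorphism.
\end{theorem}

Two limit points do occur, by the flux homomorphisms of Domat--Hoganson--Kwak \cite{DHK23}.

If $\Gamma$ is stably covered, the set $P$ of ends with finite orbit is finite. When the rank $n$ is finite, let $\Gamma_P$ be the graph of rank $n$ with end space $P$. Forgetting the other ends gives a homomorphism $\Map(\Gamma)\to\Map(\Gamma_P)$, whose image $Q(\Gamma)$ has finite index.

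\begin{theorem}\label{thm:full}
Let $\Gamma$ be stably covered.
\begin{enumerate}
\item If $\Gamma$ has infinite rank, then $\Map(\Gamma)$ is boundedly acyclic.
\item If $\Gamma$ has finite rank, then $H_b^*(Q(\Gamma))\to H_b^*(\Map(\Gamma))$ is an isomorphism.
\end{enumerate}
\end{theorem}

For example, if $\Gamma$ has finite rank $n$ and a Cantor set of ends, then $H_b^*(\Map(\Gamma))\cong H_b^*(\Out(F_n))$. We record two consequences.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item For every $\Gamma$, the map $\Map(M_\Gamma)\to\Map(\Gamma)$ induces an isomorphism on bounded cohomology, and every general type action of $\Map(M_\Gamma)$ is pulled back along it.
\item If $\Gamma$ is stably covered and has infinite rank, then every homogeneous quasimorphism of $\Map(\Gamma)$ or $\Map(M_\Gamma)$ is a homomorphism, and stable commutator length vanishes on both commutator subgroups.
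\end{enumerate}
\end{corollary}

Some special cases were known. Domat--Hoganson--Kwak \cite{DHK23} determined when $\PMap(\Gamma)$ is coarsely bounded, in which case its continuous actions have bounded orbits. In infinite rank this requires $|E_\ell|=1$. Theorem \ref{thm:full} for the Cantor tree is Andritsch's theorem on the homeomorphism group of the Cantor set \cite{And22}. Certain natural graphs of spheres and free factors were shown not to be hyperbolic in \cite{Ham21,BBW23}. For higher bounded cohomology in the case of surfaces, see \cite{Hig26}.

The proofs use several existing ideas. The basic input is the vanishing theorem of Campagnolo--Fournier-Facio--Lodha--Moraschini for groups with commuting conjugates \cite{CFLM23}. We propagate it with a variant of the generic relations of Monod--Nariman \cite{MN23}. Making room by passing to sparse subsequences goes back to de la Harpe--McDuff \cite{HMcD83}, and was used in bounded cohomology in \cite{FMN24}. For commuting conjugates and hyperbolic actions, see \cite{BFG22}. The obstacle to applying these methods is that a pure mapping class can wind the lines between ends around loops, and such a line cannot be displaced. The main new step, in Subsection \ref{sub:moving}, removes this obstacle by constructing a copy of the underlying tree that is in general position with finitely many given copies.

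\medskip
\noindent\textbf{Outline}: Section \ref{sec:background} contains background and the general vanishing criterion. Section \ref{sec:mcg} gives algebraic descriptions of the mapping class groups. Theorem \ref{thm:pure} is proved in Section \ref{sec:pure}, and end spaces are treated in Section \ref{sec:ends}. Section \ref{sec:applications} proves the remaining results and lists what is left open.

\section{Background}\label{sec:background}

\subsection{Graphs and their ends}

By \cite{ADMQ90}, a graph is determined up to proper homotopy equivalence by its rank and the pair $(E,E_\ell)$, and there is an exact sequence
\begin{equation}\label{eq:ends}
1\to\PMap(\Gamma)\to\Map(\Gamma)\to\Homeo(E,E_\ell)\to1 .
\end{equation}
We may therefore assume that $\Gamma$ is a tree $T$ with a set $L$ of loops attached at vertices. The tree may have leaves. All edges are given an orientation.

Homeomorphisms between subsets of $E$ are always required to match up their intersections with $E_\ell$. A \emph{copy} of a clopen set is a clopen set homeomorphic to it in this sense. Two ends are \emph{equivalent} if they lie in one orbit of $\Homeo(E,E_\ell)$. This happens as soon as a homeomorphism between neighborhoods takes one to the other, since two small disjoint clopen neighborhoods can then be exchanged.

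\begin{definition}\label{def:stable}
A clopen neighborhood $U$ of an end $x$ is \emph{stable} if every neighborhood of $x$ contains a copy of $U$ \cite{MR23}. The graph is \emph{stably covered} if each end lies in a stable neighborhood of some end.
\end{definition}

In the preorder of Mann--Rafi \cite[Section 4]{MR23}, the ends above a given end form a closed set. By compactness and Zorn's lemma, every end $y$ is below a maximal end $x$. Then $y$ lies in a translate of each neighborhood of $x$. Hence $\Gamma$ is stably covered if its maximal ends have stable neighborhoods.

\subsection{Actions on hyperbolic spaces}

Let $G$ act by isometries on a geodesic hyperbolic space, not necessarily proper, with limit set $\Lambda(G)$. By Gromov's classification (see \cite[Section 3]{CCMT15}), the action is of exactly one of five kinds.
\begin{itemize}
\item \emph{Elliptic}: orbits are bounded and $\Lambda(G)=\varnothing$.
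\item \emph{Horocyclic}: $|\Lambda(G)|=1$ and no element is loxodromic.
\item \emph{Lineal}: $|\Lambda(G)|=2$.
\item \emph{Focal}: $\Lambda(G)$ is infinite and $G$ fixes exactly one point of it.
\item \emph{General type}: in this case no nonempty finite subset of the boundary is invariant.
\end{itemize}
The last two kinds are the ones that contain loxodromics with different pairs of fixed points. We use three further standard facts. Commuting loxodromics have the same fixed points. A subgroup of a lineal group is elliptic or lineal. A group that fixes a boundary point has a homogeneous Busemann quasimorphism, which is nonzero exactly on the loxodromics.

Following \cite{BFG22}, a group has \emph{property} (NNE) if it has no focal or general type action. The description by pairs of loxodromics shows that (NNE) passes to quotients, to directed unions and to overgroups of finite index.

\begin{lemma}\label{lem:normal}
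Let $G$ have a general type action on $X$, and let $N$ be a normal subgroup.
\begin{enumerate}[label=(\alph*)]
\item The action of $N$ is elliptic or of general type.
\item If $G=G_1\times\dots\times G_r$, then one factor is of general type and the others are elliptic.
\item If $N$ is elliptic, then a $G$-invariant quasiconvex subset of $X$ is equivariantly quasi-isometric to a hyperbolic graph on which $G$ acts through $G/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the cases excluded in (a), $N$ determines a set of one or two boundary points, which $G$ would preserve. In (b), each factor is elliptic or of general type by (a). They are not all elliptic, since a product of finitely many elliptic subgroups has bounded orbits. Two commuting subgroups cannot both be of general type.

For (c), let $Z$ be the union of all geodesics between points of one $G$-orbit. This set is invariant and quasiconvex. By normality, $N$ moves all points of the orbit a uniformly bounded distance, and by hyperbolicity the same holds on $Z$. So the Rips graph of $Z$ with a large parameter is quasi-isometric both to $Z$ and to its own quotient by $N$.
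\end{proof}

\subsection{Bounded cohomology}

The bounded cohomology of $G$ is the cohomology of the complex $\ell^\infty(G^{q+1})^G\cong\ell^\infty(G^q)$. For $q\ge1$, let $\kappa_q(G)$ be the infimum of the numbers $\kappa$ such that every bounded $q$-cocycle $c$ has a primitive of norm at most $\kappa\|c\|$. By the open mapping theorem, $\kappa_q(G)<\infty$ if and only if $H_b^q(G)=0$.

We say that $G$ has the \emph{swap property} if for each finitely generated $H\le G$ there is $t\in G$ with $t^2=1$ and $[H,tHt]=1$. We quote the following.

\begin{theorem}\label{thm:quoted}
\begin{enumerate}[label=(\alph*)]
\item Amenable groups are boundedly acyclic. If $N$ is a boundedly acyclic normal subgroup of $G$, then $H_b^*(G/N)\to H_b^*(G)$ is an isomorphism \cite{MoR23}.
\item A group with the swap property is boundedly acyclic. This is the case of order two of the theorem on commuting cyclic conjugates in \cite{CFLM23}.
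\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:swap}
A group $G$ with the swap property has \textup{(NNE)}, and $\kappa_q(G)$ is bounded by a constant depending only on $q$.
\end{lemma}

\begin{proof}
Given loxodromics $g$ and $h$, choose $t$ for $H=\langle g,h\rangle$. The loxodromic $tgt$ commutes with both, so $g$ and $h$ have the same fixed points.

If the groups $G_i$ have the swap property, so does $\bigoplus_iG_i$. Each $G_i$ is a retract of the sum, so $\kappa_q(G_i)\le\kappa_q(\bigoplus_iG_i)<\infty$. Thus $\kappa_q$ is bounded along every sequence of such groups.
\end{proof}

The next lemma will be used to forget marked points. Resolutions of this kind serve the same purpose in homological stability; compare \cite{RW16}.

\begin{lemma}\label{lem:fiber}
Let $G\to Q$ be an epimorphism, and let $G^{(p)}=G\times_Q\dots\times_QG$, with $p+1$ factors. If $G^{(p)}$ is boundedly acyclic for all $p\ge0$, then so is $Q$.
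\end{lemma}

\begin{proof}
Consider the double complex $\ell^\infty((G^{(p)})^q)$. The differential in $q$ is that of inhomogeneous cochains, and the differential in $p$ is the alternating sum of the maps induced by omitting a factor. For fixed $q$, the sets $(G^{(p)})^q$ are the fiber powers of the surjection $G^q\to Q^q$. A set-theoretic section therefore contracts the complex onto $\ell^\infty(Q^q)$, and the total cohomology is $H_b^*(Q)$. For fixed $p$, the cohomology is $\R$ in degree $0$ and vanishes otherwise. So the total cohomology is also that of $\R\xrightarrow{0}\R\xrightarrow{1}\R\xrightarrow{0}\cdots$.
\end{proof}

\subsection{Generic sequences}

\begin{definition}
Let $G$ act on a set $\Omega$, and let $\omega_0,\omega_1,\ldots\in\Omega$. Write $X_p\subset\Omega^{p+1}$ for the orbit of $(\omega_0,\dots,\omega_p)$ and $G_p$ for the stabilizer of this tuple. The sequence is \emph{generic} if the following hold for all $p\ge 0$.
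\begin{enumerate}[label=(G\arabic*)]
\item Deleting any entry from a tuple in $X_{p+1}$ gives a tuple in $X_p$.
\item For all $\sigma_1,\dots,\sigma_r\in X_p$ there is $\omega\in\Omega$ with $(\sigma_i,\omega)\in X_{p+1}$ for each $i$.
\end{enumerate}
\end{definition}

Part (a) below is the argument of \cite{MN23}, with attention to constants.

\begin{proposition}\label{prop:generic}
Suppose that $G$ has a generic sequence.
\begin{enumerate}[label=(\alph*)]
\item If every $G_p$ is boundedly acyclic, then so is $G$. Moreover, $\kappa_q(G)$ is bounded in terms of $q$ and the numbers $\kappa_j(G_p)$ with $j,p\le q$.
\item If $G_0$ has \textup{(NNE)}, then so does $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Every tuple in $X_p$ extends to one in $X_{p+1}$. So by (G1) and (G2), for each finite set $S\subset\bigcup_pX_p$ there is $\omega_S\in X_0$ that can be appended to all members of $S$. Take limits along an ultrafilter on the finite sets $S$ which contains $\{S:\sigma\in S\}$ for each $\sigma$. Up to sign, the formula $(hc)(\sigma)=\lim_Sc(\sigma,\omega_S)$ is a contraction of norm $1$ of
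\[
0\to\R\to\ell^\infty(X_0)\to\ell^\infty(X_1)\to\cdots .
\]

Let $C^{p,q}=\ell^\infty(G^{q+1}\times X_p)^G$, with commuting differentials $\partial$ in $p$ and $\delta$ in $q$. Since $C^{p,q}\cong\ell^\infty(G^q\times X_p)$, the operator $h$ contracts each row onto $\ell^\infty(G^{q+1})^G$. Also $C^{p,q}\cong\ell^\infty(G^{q+1})^{G_p}$. A $G_p$-equivariant retraction of sets $G\to G_p$ makes this column homotopy equivalent to the bounded cochain complex of $G_p$, through maps and homotopies whose norms depend only on the degree.

Let $c$ be a bounded $q$-cocycle of $G$ with $q\ge1$, regarded as an element of $C^{0,q}$. Using the columns, solve
\[
\delta b_0=c,\qquad \delta b_p=\partial b_{p-1}\quad(1\le p\le q-1),\qquad b_p\in C^{p,q-1-p}.
\]
Then $\partial b_{q-1}$ is a constant function and a $\partial$-cocycle. The row of constants is exact in positive degrees, so after adding a constant to $b_{q-1}$ we have $\partial b_{q-1}=0$. Whenever $p\ge1$ and $\partial b_p=0$, write $b_p=\partial b'$ and replace $b_{p-1}$ by $b_{p-1}-\delta b'$. This preserves $\delta b_{p-1}$ and makes $\partial b_{p-1}=0$. At the end $\partial b_0=0$, so $b_0$ is a bounded cochain of $G$ with coboundary $c$. The norms at each step are controlled as stated.

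(b) Given $g\in G$, choose $\omega$ so that $(\omega_0,\omega)$ and $(g\omega_0,\omega)$ lie in $X_1$. Then $\omega=a\omega_1=gb\omega_1$ for some $a,b\in G_0$. Hence
\[
G=G_0\Stab(\omega_1)G_0,\qquad\text{and in the same way}\qquad G_0=G_1\Stab(\omega_0,\omega_2)G_1 .
\]
By (G1), the middle factors are conjugate to $G_0$ and $G_1$. So $G$ is a product of nine conjugates of $G_1$.

Let $G$ act on a hyperbolic space. If $G_1$ is elliptic, then so is $G$. Otherwise $G_1$ is an unbounded subgroup of both $\Stab(\omega_0)$ and $\Stab(\omega_1)$. These are horocyclic or lineal, so all three groups have the same limit set. Therefore $\omega\mapsto\Lambda(\Stab(\omega))$ takes the same value on the two entries of each pair in $X_1$. By (G2) it is constant on $X_0$, and $\Lambda(G_0)$ is $G$-invariant. If it has two points, then $G$ is lineal. If it has one, the Busemann quasimorphism vanishes on each of the three factors of $G$. It is then bounded, hence zero, and $G$ has no loxodromics.
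\end{proof}

Fix a nonprincipal ultrafilter $\cU$ on $\N$ for the rest of the paper. Each $A\in\cU$ is a disjoint union $A'\sqcup A''$ with $A'\in\cU$ and $A''$ infinite. We will use the following observation twice.

\begin{lemma}\label{lem:color}
Let $\to$ be a relation on $\N$ such that $m\to l$ implies $m<l$, and such that for each $l$ there is at most one $m$ with $m\to l$. Then some $A\in\cU$ contains no related pair.
\end{lemma}

\begin{proof}
Color $1,2,3,\ldots$ in turn with two colors, giving $l$ the color opposite to that of $m$ when $m\to l$. One of the color classes is in $\cU$.
\end{proof}

\section{Mapping class groups}\label{sec:mcg}

\subsection{Automorphisms of the fundamental groupoid}

Let $\Gamma$ have infinite rank and vertex set $V$. Its fundamental groupoid $\Pi=\pi_1(\Gamma,V)$ is freely generated by the edges. We represent elements of $\Pi$ by reduced edge paths.

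A family of paths is \emph{proper} if each vertex lies on only finitely many members. An endomorphism $\phi$ of $\Pi$ fixing $V$ is \emph{proper} if the images of the edges form a proper family. In that case $\phi$ takes proper families to proper families. Let $\cG(\Gamma)$ be the group of automorphisms $\phi$ of $\Pi$ that fix $V$ and for which $\phi$ and $\phi^{-1}$ are proper.

A proper family $(\gamma_v)_{v\in V}$ with $\gamma_v\in\pi_1(\Gamma,v)$ defines an element of $\cG(\Gamma)$, sending a path $\alpha$ from $v$ to $w$ to $\gamma_v^{-1}\alpha\gamma_w$. Call such an element \emph{inner}. It determines the family $(\gamma_v)$, because $\pi_1(\Gamma)$ has trivial center.

\begin{lemma}\label{lem:groupoid}
There is an epimorphism $\cG(\Gamma)\to\PMap(\Gamma)$ whose kernel consists of the inner elements. Its fiber power with $p+1$ factors is isomorphic to $\cG(\Gamma^{(p)})$, where $\Gamma^{(p)}$ is obtained by attaching $p$ leaves at every vertex of $\Gamma$.
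\end{lemma}

\begin{proof}
A proper endomorphism is realized by a proper map fixing $V$, and such a map fixes the ends. A path can be tightened within its own image. So two proper maps that fix $V$ and induce the same endomorphism are properly homotopic. This gives the homomorphism. The tracks of the vertices under a proper homotopy form a proper family, and dragging the vertices along a proper family of paths is a proper homotopy. This identifies the kernel.

Let $f$ represent a pure mapping class, and let $K$ be compact. For all but finitely many $v\in V$, the points $v$ and $f(v)$ lie in one component of $\Gamma\setminus K$. Otherwise the exceptional vertices would accumulate at an end moved by $f$. Using an exhaustion, we get a proper family of paths from $v$ to $f(v)$, so we may assume that $f$ fixes $V$. Do the same for a proper homotopy inverse $f'$. Then $f_*f'_*$ and $f'_*f_*$ are inner, so $f_*$ has a proper inverse. This proves surjectivity.

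Let $l_{v,i}$ be the $i$th leaf edge at $v$, oriented away from $v$. An element of $\cG(\Gamma^{(p)})$ amounts to an element $\phi_0\in\cG(\Gamma)$ together with arbitrary proper families $(\gamma_{v,i})_v$ of based loops, for $1\le i\le p$, through $l_{v,i}\mapsto\gamma_{v,i}l_{v,i}$. The $i$th leaves identify the full subgroupoid on their tips with $\Pi$. The restriction $\phi_i$ to this subgroupoid is $\phi_0$ followed by the inner element of $(\gamma_{v,i})_v$. Thus $(\phi_0,\dots,\phi_p)$ defines an isomorphism onto the fiber power.
\end{proof}

\subsection{Graphs of finite rank}

Now let $\Gamma$ be a noncompact graph of finite rank $n$, and put $F=F_n$. Let $F$ act on $F\times E$ by left multiplication, and let $\mathcal N(E)$ be its normalizer in the homeomorphism group of $F\times E$. The normalizer consists of the maps
\begin{equation}\label{eq:normalizer}
(u,y)\longmapsto(\alpha(u)\lambda(y),\bar g(y)),
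\end{equation}
where $\alpha\in\Aut(F)$, $\bar g\in\Homeo(E)$, and $\lambda\colon E\to F$ is locally constant. The following is a form of the description in \cite[Section 3]{AB21}.

\begin{lemma}\label{lem:finiterank}
$\Map(\Gamma)\cong\mathcal N(E)/F$.
\end{lemma}

\begin{proof}
Attach all loops at one vertex of $T$. The ends of the lifts of $T$ to the universal cover form a copy of $F\times E$. A proper map sends a small neighborhood of each end into $T$. So a lift of a proper homotopy equivalence induces an element of $\mathcal N(E)$, and changing the lift changes this element by $F$.

Suppose a lift induces the identity. It then commutes with $F$, so the geodesic homotopy from it to the identity descends to $\Gamma$. If a sequence in a lift of $T$ tends to an end, its image tends to the same end, and hence the homotopy is proper. This proves injectivity.

For surjectivity, realize $\alpha$ on the rose, and realize $\bar g$ on $T$ by \cite{ADMQ90}. To realize $\lambda$, choose a finite subtree such that $\lambda$ is constant on the ends of each complementary branch. Then wrap the edge leading to each branch around the corresponding word.
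\end{proof}

\section{Pure mapping class groups in infinite rank}\label{sec:pure}

In this section $\Gamma=T\cup L$ has infinite rank and $\cG=\cG(\Gamma)$. We apply Proposition \ref{prop:generic} twice, first to automorphisms that fix $T$ and then to automorphisms that move it.

\subsection{Choosing loops}

Fix a metric $d$ on the compactification $T\cup E$, and regard each edge as located at its initial vertex. Two proper families of edges $(x_i)$ and $(y_i)$ are \emph{parallel} if $d(x_i,y_i)\to0$. The paths $\tau_i$ in $T$ from $x_i$ to $y_i$ then form a proper family. Indeed, along a subsequence where $x_i$ converges to an end, $y_i$ converges to the same end, and $\tau_i$ eventually misses any given vertex.

In particular, let $(a_i)$ and $(b_i)$ be parallel families of loops, all distinct. Then
\[
a_i\mapsto\tau_ib_i\tau_i^{-1},\qquad b_i\mapsto\tau_i^{-1}a_i\tau_i
\]
defines an involution in $\cG$ fixing all other edges. We call it the \emph{exchange} of the two families.

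A set of edges is \emph{full} if its set of accumulation points is exactly $E_\ell$. The set $L$ is full.

\begin{lemma}\label{lem:loops}
Let $B\subset L$ be full.
\begin{enumerate}[label=(\alph*)]
\item There are disjoint finite sets $J_1,J_2,\ldots\subset B$ such that the union of any infinitely many is full. In particular, $B$ contains infinitely many disjoint full sets.
\item Every proper family $(x_i)_{i\in\N}$ of edges accumulating only on $E_\ell$ is parallel to a family of distinct loops $b_i\in B$. These loops can be chosen one at a time, each avoiding a finite set that may depend on the earlier choices.
\end{enumerate}
\end{lemma}

\begin{proof}
Each neighborhood of a point of $E_\ell$ contains infinitely many loops of $B$. For (a), choose $J_m$ so that every point of $E_\ell$ is within $1/m$ of it. For (b), choose $b_i$ with $d(x_i,b_i)<d(x_i,E_\ell)+1/i$.
\end{proof}

Given $g_1,\dots,g_r\in\cG$, call two edges \emph{linked} if one of them occurs in the image of the other under some $g_i^{\pm1}$. By properness, each edge is linked to finitely many edges. The \emph{linking distance} between two edges is the least number of steps in a chain of links between them. Its balls are finite.

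\subsection{Automorphisms that fix the tree}

For a full set $B\subset L$, let $\cA(B)\le\cG$ be the subgroup fixing every edge outside $B$. Since it fixes $T$, it acts faithfully on the free group $F=\pi_1(\Gamma/T)$ with basis $L$.

The \emph{handle} of a loop $b$ is the pair
\[
h(b)=\big(b,\langle L\setminus\{b\}\rangle\big),
\]
consisting of an element and a subgroup of $F$. In $M_\Gamma$ it corresponds to a loop together with a dual sphere. An automorphism $g$ fixes $h(b)$ if and only if $g(b)=b$ and $b$ occurs in $g(a)$ for no other $a\in L$. For the converse direction, kill $b$ to see that $g$ maps $\langle L\setminus\{b\}\rangle$ onto itself.

The next lemma lets us imitate an automorphism on a sparse set of handles without disturbing distant ones.

\begin{lemma}\label{lem:localize}
Let $f\in\cA(B)$, and define linking by a finite list that includes $f$ or $f^{-1}$. Let $C=(c_j)$ and $C'=(c'_j)$ be parallel families of distinct loops in $B$, with $C$ at linking distance at least $4$ from $C'$. Then there is $\sigma\in\cA(B)$ such that
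\begin{enumerate}
\item $\sigma h(c_j')=fh(c_j)$ for all $j$, and
\item $\sigma h(b)=h(b)$ for every loop $b\notin C'$ at linking distance at least $4$ from $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach a new loop $z_j$ at the vertex of each $c_j$, and extend $f$ by $f(z_j)=z_j$. Until the last step, handles are taken in the enlarged free group. Let $s$ be the exchange of $(c_j)$ with $(z_j)$, let $s'$ be the exchange of $(c'_j)$ with $(z_j)$, and put $\rho=fsf^{-1}$.

The involution $\rho$ moves only the $z_j$ and the loops linked to $C$. Their images involve only the $z_j$ and loops within linking distance $3$ of $C$. Hence $\rho$ fixes $h(b)$ for every $b\in L$ at distance at least $4$ from $C$, including all $b\in C'$. By the same argument $f^{-1}s'f$ fixes each $h(c_j)$, which means that $s'$ fixes $fh(c_j)$.

Put $\sigma=s'\rho s'$. Then (2) holds, and
\[
\sigma h(z_j)=s'\rho h(c_j')=s'h(c'_j)=h(z_j),\qquad
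\sigma h(c'_j)=s'\rho h(z_j)=s'fh(c_j)=fh(c_j).
\]
By the first equation, the proper involution $\sigma$ restricts to $F$. It fixes every edge of $\Gamma$ outside $B$, so the restriction lies in $\cA(B)$. Intersecting the subgroups in the handles with $F$ gives (1) and (2) for the original graph.
\end{proof}

\begin{proposition}\label{prop:fixing}
For every full $B\subset L$, the group $\cA(B)$ has \textup{(NNE)}, and $\kappa_q(\cA(B))$ is bounded by a constant depending only on $q$.
\end{proposition}

\begin{proof}
Take sets $J_m$ as in Lemma \ref{lem:loops}(a). Put $J_A=\bigcup_{m\in A}J_m$ and $J=J_\N$. Choose distinct loops $b_{j,k}\in B$, for $j\in J$ and $k\ge0$, so that for each $k$ the family $(b_{j,k})_j$ is parallel to $(j)_{j\in J}$.

Let $\Omega$ be the set of $J$-indexed families of pairs consisting of an element and a subgroup of $F$, where two families are identified if they agree on $J_A$ for some $A\in\cU$. Let $\omega_k$ be the class of $(h(b_{j,k}))_j$. By Lemma \ref{lem:swap} and Proposition \ref{prop:generic}, it suffices to show that this sequence is generic and that its stabilizers have the swap property.

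\emph{Stabilizers.} Let $H$ be a finitely generated subgroup fixing $\omega_0,\dots,\omega_p$. There is $A\in\cU$ such that $H$ fixes $h(b_{j,k})$ for all $j\in J_A$ and $k\le p$. Let $B'$ be the complement of these loops in $B$. An element of $H$ moves only loops of $B'$, and sends them to words in $B'\cup(L\setminus B)$.

Split $A=A'\sqcup A''$ with $A'\in\cU$ and $A''$ infinite. The set $\{b_{j,0}:j\in J_{A''}\}$ is full, so it contains a family $B''$ parallel to $B'$. The exchange $t$ of $B'$ with $B''$ fixes $\omega_0,\dots,\omega_p$, since $A'\in\cU$. An element of $tHt$ moves only loops of $B''$, and sends them to words in $B''\cup(L\setminus B)$. Thus $H$ and $tHt$ commute.

\emph{Genericity.} Exchanges realize all finite permutations of the $\omega_k$, which gives (G1). For (G2), take tuples $g_i(\omega_0,\dots,\omega_p)$ with $g_1,\dots,g_r\in\cA(B)$, and define linking by the $g_i$. Call two sets of loops \emph{close} if their linking distance is at most $3$. Let
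\[
N_l=\{b_{j,k}:j\in J_l,\ k\le p+1\}.
\]
These sets are finite and disjoint, so a finite set is close to only finitely many of them.

By Lemma \ref{lem:loops}(b) we can choose distinct loops $c_j\in B$, parallel to $(j)_{j\in J}$, one block $C_m=\{c_j:j\in J_m\}$ at a time. We require that $C_m$ is close neither to $N_1,\dots,N_m$ nor to any $N_l$ that is close to an earlier block. Lemma \ref{lem:color} applies to the relation ``$C_m$ is close to $N_l$''. It gives $A\in\cU$ such that $C_m$ is not close to $N_l$ for any $m,l\in A$.

Let $\omega$ be the class of $(h(c_j))_j$. Apply Lemma \ref{lem:localize} with $f=g_i^{-1}$ to the families $(c_j)$ and $(b_{j,p+1})$, indexed by $J_A$. The resulting $\sigma_i$ fixes $\omega_0,\dots,\omega_p$ and takes $\omega_{p+1}$ to $g_i^{-1}\omega$. Hence
\[
g_i\sigma_i(\omega_0,\dots,\omega_{p+1})=(g_i\omega_0,\dots,g_i\omega_p,\omega),
\]
as required.
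\end{proof}

\subsection{Moving the tree}\label{sub:moving}

For a full set $D$ of edges of $T$, let $\cG_D\le\cG$ be the subgroup fixing all edges of $T$ outside $D$. Such sets exist: take one edge of $T$ adjacent to each loop.

The group $\cG$ is the directed union of the subgroups $\cG_D$. Indeed, if $\phi\in\cG$ moves an edge $e$ of $T$, then $\phi(e)$ contains a loop. By properness, the edges of $T$ moved by $\phi$ can therefore accumulate only on $E_\ell$.

\begin{proposition}\label{prop:moving}
The group $\cG_D$ has a generic sequence whose stabilizers are all of the form $\cA(B)$ with $B$ full.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:loops}, choose distinct loops $a_{e,k}$, for $e\in D$ and $k\ge1$, so that for each $k$ the family $(a_{e,k})_e$ is parallel to $D$. Each of these families is full. Let $\tilde a_{e,k}$ be $a_{e,k}$ conjugated along $T$ so as to be based at the initial vertex of $e$. The group $\cG_D$ acts on the set $\Omega$ of $D$-indexed families of paths. Put
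\[
\omega_0=(e)_{e\in D},\qquad \omega_k=(\tilde a_{e,k}\,e)_{e\in D}\quad(k\ge1).
\]
The stabilizer of $(\omega_0,\dots,\omega_p)$ is $\cA(B)$, where $B=L\setminus\{a_{e,k}:e\in D,\ k\le p\}$. This set is full, as it contains all $a_{e,p+1}$.

\emph{Proof of \textup{(G1)}.} Exchanges permute the $\omega_k$ with $k\ge1$ and fix $\omega_0$. So it suffices to find an element taking $(\omega_0,\dots,\omega_p)$ to $(\omega_1,\dots,\omega_{p+1})$. Slide each $a_{e,k}$ with $k\le p+1$ along $T$ to the initial vertex of $e$. The new graph is locally finite, and the induced isomorphism of groupoids is proper in both directions. We may thus assume that $\tilde a_{e,k}=a_{e,k}$ for these $k$. The required element is then
\[
e\mapsto a_{e,1}e,\qquad a_{e,k}\mapsto a_{e,k+1}a_{e,1}^{-1}\quad(1\le k\le p),\qquad a_{e,p+1}\mapsto a_{e,1},
\]
for all $e\in D$, with the other edges fixed. It and its inverse are clearly proper.

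\emph{Proof of \textup{(G2)}.} Take tuples $g_i(\omega_0,\dots,\omega_p)$ with $g_1,\dots,g_r\in\cG_D$, and define linking by the $g_i$. We cannot expect a single loop to be independent of all these tuples. Instead, the new copy of an edge $e$ will visit $r$ loops that are far from each other, one for each $g_i$.

By Lemma \ref{lem:loops}(b), choose loops $c_{e,i}$ in the full set $\{a_{e',p+2}:e'\in D\}$, for $e\in D$ and $1\le i\le r$. Choose them at pairwise linking distance at least $4$, with each family $C_i=(c_{e,i})_e$ parallel to $D$. An edge $t$ of $T$ is linked to at most one of these loops. Define
\[
\hat t=\begin{cases}g_j(t)&\text{if $t$ is linked to a loop of $C_j$,}\\ t&\text{if $t$ is linked to none of the loops $c_{e,j}$.}\end{cases}
\]
The path $\hat t$ has the same endpoints as $t$, so this rule extends to paths in $T$. It takes proper families to proper families. We claim that for each $i$,
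\begin{equation}\label{eq:avoid}
\text{no loop of $C_i$ occurs in $g_i^{-1}(\hat t)$, or in $g_i^{-1}g_j(c)$ for $c\in C_j$ and $j\ne i$.}
\end{equation}
If $t$ is linked to none of the chosen loops, the first assertion follows from the definition of linking. If $t$ is linked to $C_i$, then $g_i^{-1}(\hat t)=t$. If $t$ is linked to $c\in C_j$ with $j\ne i$, then all edges of $g_i^{-1}g_j(t)$ are within distance $3$ of $c$, so none is in $C_i$. Likewise all edges of $g_i^{-1}g_j(c)$ are within distance $2$ of $c$. This proves \eqref{eq:avoid}.

Let $\tau_{e,i}$ be the path in $T$ from the initial vertex of $e$ to $c_{e,i}$. Define $\omega=(w_e)_{e\in D}$ by
\[
w_e=\Big(\prod_{j=1}^r\hat\tau_{e,j}\;g_j(c_{e,j})\;\hat\tau_{e,j}^{-1}\Big)\,\hat e .
\]
Fix $i$. By \eqref{eq:avoid},
\[
g_i^{-1}(w_e)=u_e\,c_{e,i}\,v_e,
\]
where no loop of $C_i$ occurs in $u_e$ or $v_e$. The families $(u_e)$ and $(v_e)$ are proper, being products of finitely many proper families. Let $\chi_i$ fix all edges outside $C_i$, and set
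\[
\chi_i(c_{e,i})=(\tau_{e,i}^{-1}u_e)\;c_{e,i}\;(v_ee^{-1}\tau_{e,i}).
\]
The two factors in parentheses are closed paths that avoid $C_i$. So $\chi_i$ is invertible, with inverse obtained by inverting both factors, and $\chi_i\in\cG_D$. It fixes $\omega_0,\dots,\omega_p$, and it takes $\tau_{e,i}c_{e,i}\tau_{e,i}^{-1}e$ to $g_i^{-1}(w_e)$. If $\theta_i$ is the exchange of $(a_{e,p+1})_e$ with $C_i$, then
\[
g_i\chi_i\theta_i(\omega_0,\dots,\omega_{p+1})=(g_i\omega_0,\dots,g_i\omega_p,\omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
By Propositions \ref{prop:generic}, \ref{prop:fixing} and \ref{prop:moving}, each $\cG_D$ has (NNE), and $\kappa_q(\cG_D)$ is bounded independently of $D$. So the directed union $\cG$ has (NNE), and so does its quotient $\PMap(\Gamma)$.

A bounded cocycle of positive degree on $\cG$ has primitives of uniformly bounded norm on the subgroups $\cG_D$. Their pointwise limit along a cofinal ultrafilter on the sets $D$ is a bounded primitive on $\cG$. Thus $\cG(\Gamma)$ is boundedly acyclic. This holds for every tree with infinitely many loops attached, and in particular for each $\Gamma^{(p)}$. By Lemmas \ref{lem:groupoid} and \ref{lem:fiber}, $\PMap(\Gamma)$ is boundedly acyclic. The last assertion follows from \eqref{eq:ends} and Theorem \ref{thm:quoted}(a).
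\end{proof}

\section{Homeomorphisms of the end space}\label{sec:ends}

In this section $\Gamma$ is noncompact and stably covered, of any rank. Cover $E$ by stable neighborhoods $U_1,\dots,U_s$ of ends $x_1,\dots,x_s$. Let $\mathcal O$ be the union of the orbits of the $x_i$, and let $P$ be the set of ends with finite orbit.

If $y\in P\cap U_i$, then every neighborhood of $x_i$ meets the finite orbit of $y$, so $y$ is equivalent to $x_i$. Hence $P$ is finite and $P\subset\mathcal O$.

Fix any discrete group $F$. For a finite set $R\subset E$, let $W(R)$ be the group of homeomorphisms of $F\times E$ of the form
\[
g(u,y)=(u\lambda(y),\bar g(y)),
\]
where $\bar g\in\Homeo(E,E_\ell)$ fixes $R$ pointwise, and $\lambda\colon E\to F$ is locally constant with $\lambda|_R=1$.

\begin{proposition}\label{prop:ends}
If $R$ is finite and $P\subset R\subset\mathcal O$, then $W(R)$ is boundedly acyclic and has \textup{(NNE)}.
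\end{proposition}

Say that an end $x$ \emph{absorbs} a clopen set $K$ if $V\setminus\{x\}$ contains a copy of $K$ for every neighborhood $V$ of $x$. The sets absorbed by $x$ are closed under passing to clopen subsets and under finite unions.

\begin{lemma}\label{lem:absorb}
Suppose that $R$ is finite, that $P\subset R\subset\mathcal O$, and that $R$ meets the orbit of each $x_i$. There is a clopen partition $E=\bigsqcup_{x\in R}E_x$ with $x\in E_x$, such that $x$ absorbs every compact open subset of $E_x\setminus\{x\}$.
\end{lemma}

\begin{proof}
Let $U$ be a stable neighborhood of $x$, and let $K\subset U\setminus\{x\}$ be compact open. We first show that $x$ absorbs $K$. Given an open neighborhood $V$ of $x$, let $\iota\colon U\to V$ be a homeomorphism onto a copy. If $\iota(x)=x$, then $\iota(K)\subset V\setminus\{x\}$. Otherwise $V\setminus\{x\}$ is a neighborhood of the end $\iota(x)$, which is equivalent to $x$. It then contains a copy of all of $U$.

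An end $y\notin R$ has infinite orbit, so it is equivalent to a point of $U_i\setminus\{x_i\}$ for some $i$. A clopen neighborhood of $y$ is therefore absorbed by $x_i$, and so by a point of $R$. Now take disjoint stable neighborhoods of the points of $R$. Cut the compact remainder into finitely many clopen sets, each absorbed by a point of $R$, and add each one to the neighborhood of that point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ends}]
We induct on the number of orbits in $\mathcal O$ that $R$ misses.

Suppose first that $R$ misses none. We may assume that $Y=E\setminus R$ is nonempty, since otherwise $W(R)$ is trivial. Exhaust $Y$ by compact open sets $\varnothing=K_0\subset K_1\subset K_2\subset\cdots$. Fix a metric on $E$ and a partition as in Lemma \ref{lem:absorb}. A homeomorphism of $Y$ that preserves each $E_x$ outside a compact subset of $Y$ extends by the identity on $R$. We regard it as an element of $W(R)$ with $\lambda=1$.

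Call a homeomorphism from $K_m$ onto a copy in $Y$ \emph{admissible} if it sends $K_m\cap E_x$ into $E_x$ for each $x\in R$, and its image is within $1/m$ of $R$. By Lemma \ref{lem:absorb}, there is an admissible map whose image avoids any given compact subset of $Y$. So we can choose admissible maps $\iota_{m,k}\colon K_m\to Y$, for $m\ge1$ and $k\ge0$, with disjoint images. Let $\Omega$ be the set of sequences of maps $K_m\to Y$, modulo agreement for all $m$ in a set of $\cU$. The group $W(R)$ acts on $\Omega$ through $\bar g$. Let $\omega_k$ be the class of $(\iota_{m,k})_m$.

\emph{Stabilizers.} Let $H$ be finitely generated and fix $\omega_0,\dots,\omega_p$. Each function $\lambda$ is trivial near $R$. So for some $A\in\cU$, the group $H$ moves only points of $F\times Y'$, where
\[
Y'=Y\setminus\bigcup_{m\in A,\ k\le p}\iota_{m,k}(K_m).
\]
The union is locally finite in $Y$, so $Y'$ is clopen in $Y$. Write $A=A'\sqcup\{m_1<m_2<\cdots\}$ with $A'\in\cU$. Define $\theta\colon Y\to Y$ to be $\iota_{m_j,0}$ on $K_j\setminus K_{j-1}$. This is a homeomorphism onto a clopen subset of $Y$ disjoint from $Y'$, and it preserves each $E_x$. Let $t$ interchange $y$ and $\theta(y)$ for all $y\in Y'$. Then $t\in W(R)$ fixes $\omega_0,\dots,\omega_p$, and the groups $H$ and $tHt$ move disjoint sets. So the stabilizer has the swap property.

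\emph{Genericity.} Interchanging $\iota_{m,k}(y)$ with $\iota_{m,k'}(y)$ for all $m$ and $y$ transposes $\omega_k$ and $\omega_{k'}$. This gives (G1). For (G2), let $g_1,\dots,g_r\in W(R)$ and put
\[
N_l=\bigcup_{i\le r,\ k\le p+1}\bar g_i\iota_{l,k}(K_l).
\]
These compact sets form a locally finite family in $Y$. Choose admissible maps $\eta_m\colon K_m\to Y$ in turn, so that $\eta_m(K_m)$ avoids $N_1,\dots,N_m$, the earlier images, and every $N_l$ that meets an earlier image. By Lemma \ref{lem:color}, there is $A\in\cU$ with $\eta_m(K_m)\cap N_l=\varnothing$ for all $m,l\in A$.

Let $\omega$ be the class of $(\eta_m)$. Let $\sigma_i$ interchange $\iota_{m,p+1}(y)$ and $\bar g_i^{-1}\eta_m(y)$ for all $m\in A$ and $y\in K_m$. Since $\bar g_i$ preserves each $E_x$ near $R$, we have $\sigma_i\in W(R)$. It fixes $\omega_0,\dots,\omega_p$ and takes $\omega_{p+1}$ to $g_i^{-1}\omega$. This proves (G2). Lemma \ref{lem:swap} and Proposition \ref{prop:generic} now settle the base case.

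Suppose next that $R$ misses an orbit $O\subset\mathcal O$. This orbit is infinite, because $P\subset R$. Choose distinct $y_0,y_1,\ldots\in O$, and let $\omega_k=(1,y_k)\in F\times O$. We can interchange small neighborhoods of any two points of $O$, and we can prescribe $\lambda$ on a small neighborhood of any one. So $X_p$ consists of all tuples whose $O$-coordinates are distinct, and the sequence is generic. Its stabilizers are the groups $W(R\cup\{y_0,\dots,y_p\})$. The inductive hypothesis and Proposition \ref{prop:generic} finish the proof.
\end{proof}

\begin{corollary}\label{cor:homeo}
If $\Gamma$ is stably covered, then $\Homeo(E,E_\ell)$ is boundedly acyclic and has \textup{(NNE)}.
\end{corollary}

\begin{proof}
For $F=1$, the group $W(P)$ is a normal subgroup of finite index in $\Homeo(E,E_\ell)$.
\end{proof}

\section{Actions and bounded cohomology of $\Map(\Gamma)$}\label{sec:applications}

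\subsection{Classifying general type actions}

\begin{proof}[Proof of Theorem \ref{thm:actions}]
Let $G=\Map(\Gamma)$ have a general type action. If $\Gamma$ is compact, then $G=\Out(F_n)$ and there is nothing to classify, so assume that it is not.

If $n=\infty$, then $\PMap(\Gamma)$ has (NNE) by Theorem \ref{thm:pure}. If $n\le1$, it is virtually abelian by Lemma \ref{lem:finiterank}. In both cases it is elliptic by Lemma \ref{lem:normal}(a), and we are in case (1).

Let $2\le n<\infty$. The maps \eqref{eq:normalizer} with $\alpha$ and $\bar g$ trivial give a normal subgroup $C$ of $G$. It is isomorphic to the group of locally constant functions $E\to F_n$, and
\[
G/C\cong\Out(F_n)\times\Homeo(E).
\]
If $C$ is elliptic, then Lemma \ref{lem:normal}(c) and (b) put us in case (1) or (2).

Otherwise $C$ is of general type. For a clopen set $U$, let $C(U)$ consist of the functions that are trivial outside $U$. A clopen partition of $E$ splits $C$ as a direct product of such subgroups. By Lemma \ref{lem:normal}(b), exactly one factor is of general type and the rest are elliptic. So the sets $U$ with $C(U)$ of general type form an ultrafilter of clopen sets, and hence are the clopen neighborhoods of a single end $x$. This ultrafilter is invariant under conjugation, so $G$ fixes $x$.

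The normal subgroup $C_x=\bigcup_{x\notin U}C(U)$ of $G$ contains no loxodromic. It is therefore elliptic by Lemma \ref{lem:normal}(a). Each element of $G=\mathcal N(E)/F_n$ has a unique representative fixing $(1,x)$, which gives
\[
G/C_x\cong\Aut(F_n)\times\Homeo(E).
\]
By Lemma \ref{lem:normal}(c) and (b), we are in case (1) or (3).

If $\Gamma$ is stably covered, Corollary \ref{cor:homeo} and Lemma \ref{lem:normal}(c) exclude case (1). Finally, for $2\le n<\infty$ the quotient $\Out(F_n)$ does have a general type action. For $n=2$ it acts on the Farey graph, and for $n\ge3$ on the sphere complex \cite{HM13,HM19}.
\end{proof}

\subsection{Computing bounded cohomology}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Part (1) follows from Theorem \ref{thm:pure} and Corollary \ref{cor:homeo}.

For (2), we may assume that $\Gamma$ is noncompact. Take $F=F_n$ in Section \ref{sec:ends} and use Lemma \ref{lem:finiterank}. If $P\ne\varnothing$, the map $\Map(\Gamma)\to\Map(\Gamma_P)$ is the restriction $\mathcal N(E)/F\to\mathcal N(P)/F$. By \eqref{eq:normalizer}, its image contains $\PMap(\Gamma_P)$ and its kernel is isomorphic to $W(P)$. If $P=\varnothing$, it is the epimorphism onto $\Out(F_n)$, and the kernel is the quotient of $W(\varnothing)$ by the center of $F$. In both cases the kernel is boundedly acyclic, by Proposition \ref{prop:ends} and Theorem \ref{thm:quoted}(a). A second application of Theorem \ref{thm:quoted}(a) gives the result.
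\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \cite[Theorems 1.1 and 1.2]{Uda24}, the map $\Map(M_\Gamma)\to\Map(\Gamma)$ is onto and has abelian kernel. So (1) follows from Theorem \ref{thm:quoted}(a) and Lemma \ref{lem:normal}(a). In the setting of (2), both groups have $H_b^2=0$. Homogeneous quasimorphisms modulo homomorphisms inject into $H_b^2$, which gives the first assertion. The second follows from Bavard duality \cite{Bav91}.
\end{proof}

\subsection{Further questions}

Our results leave three things open. First, Theorem \ref{thm:full}(2) is a reduction to finite type, and we do not compute the bounded cohomology of the finite type groups. Second, for graphs of infinite rank that are not stably covered, Theorems \ref{thm:actions} and \ref{thm:pure} reduce both problems to the end space without solving them there.

\begin{question}
For which pairs $(E,E_\ell)$ is $\Homeo(E,E_\ell)$ boundedly acyclic? For which does it have a general type action?
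\end{question}

Third, property (NNE) is not preserved by extensions. So although we exclude focal actions for both outer terms of \eqref{eq:ends}, we do not exclude them for the middle term.

\begin{question}
Does $\Map(\Gamma)$ have \textup{(NNE)} for every stably covered graph of infinite rank?
\end{question}

\end{document}
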